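# Exact Hysteresis in a Model of Cellular Differentiation with Arbitrary Bistable Kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semi-infinite chain of bistable cells receives an inductive signal at its end. We solve its quasistatic dynamics for smooth bistable kinetics of arbitrary shape, at every coupling strength and for every signal history. The chain moves along one curve of steady states according to a scalar rule. The three scenarios that Fáth and Domański found for piecewise linear kinetics are shown to be universal, and their borders are exactly the edges of the bulk pinning interval. Near these edges the main avalanche and the smallest permanent domain diverge logarithmically, with explicit coefficients. The avalanche itself is not universal. For Nagumo kinetics its thresholds grow doubly exponentially, and in the reversible regime it shrinks to a single jump at strong coupling.

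## I. Introduction

Embryonic tissues often acquire their identity by induction. A neighbouring group of cells emits a signal for a limited time, and the receiving cells pass from one stable pattern of gene expression to another [1]. A model of this process should tell how deep the change penetrates and whether it outlives the signal.

Fáth and Domański [2] asked these questions for a chain of diffusively coupled bistable cells. They solved the case of a piecewise linear reaction function and found reversible, irreversible and self-sustaining differentiation. For the more realistic cubic (Nagumo) function they had no exact solution. Their simulations led them to expect that the three scenarios are universal.

Much is known about fronts on the infinite chain, which are pinned in an interval of parameters and travel outside it [3–6]. That theory does not tell which of the many steady states of a bounded tissue is selected by a given signal history. Exact treatments of that question [2,7] have used piecewise linear forces, and we know of none for general kinetics.

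Our aim is to remove this restriction. We derive an exact selection rule, use it to prove the universality expected in Ref. [2], and then obtain the asymptotic laws of the avalanche. All results are analytical.

## II. The model

Cell $n\ge1$ carries a morphogen concentration $u_n(t)$. It has type 1 if $u_n\ge a$ and type 0 otherwise. The equations of Ref. [2] can be written as

$$
\dot u_n=R_n(u)\equiv D(u_{n+1}+u_{n-1}-2u_n)+F(u_n),\qquad u_0=u_1+S/D, \tag{1}
$$

where the fictitious cell 0 supplies the signal. We take $D>0$, start from $u=0$, and let $S(t)\ge0$ be bounded and piecewise continuous.

The function $F(u)=F(u;a)$ is smooth in $u$ and in $a\in(0,1)$. It is positive on $(-\infty,0)\cup(a,1)$ and negative on $(0,a)\cup(1,\infty)$. We assume that $F'(0)<0$, that $F'(u)\le-\gamma<0$ for $u\ge1$ (locally uniformly in $a$), and that $\partial_aF<0$ for $0<u<1$. The main example is the Nagumo function

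$$
F(u)=u(1-u)(u-a). \tag{2}
$$

The inverse diffusion lengths $\kappa_0,\kappa>0$ of the two cell types are defined by

$$
2D(\cosh\kappa_0-1)=-F'(0),\qquad 2D(\cosh\kappa-1)=-F'(1). \tag{3}
$$

We fix $\eta>0$ such that $F'<0$ on $[0,\eta]$ and on $[1-2\eta,\infty)$. This number, and the positive constants $c,C$ below, are chosen locally uniformly in $a$.

We use the standard comparison principle [3]: larger initial data and a larger signal give a larger solution. Applied to the differences $u_{n-1}-u_n$, it shows that a profile that is nonincreasing in $n$ remains so. A profile is a *supersolution* for the signal $S$ if $R_n\le0$ for all $n\ge1$, and a *subsolution* if $R_n\ge0$. Large constants are supersolutions. At constant signal, a solution starting from a subsolution increases to a steady state, and one starting from a nonnegative supersolution decreases to a steady state. We call a profile *localized* if $u_n\to0$ as $n\to\infty$. Convergence between two localized profiles is uniform in $n$.

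The equations $R_n=0$ define an area-preserving map of the plane, as in the mean-field theory of surfaces of Pandit and Wortis [8]. The origin is a saddle with multipliers $e^{\pm\kappa_0}$. The usual parametrization of its stable manifold [9] provides a function $U(x)=P(e^{\kappa_0x})$, with $P(0)=0$ and $P'(0)=1$, which is smooth in $(x,a)$ and satisfies

$$
D[U(x+1)+U(x-1)-2U(x)]+F(U(x))=0 \tag{4}
$$

on the whole line. Every nonzero, nonnegative, localized steady state belongs to the family

$$
u^x_n=U(x-n),\qquad S=\sigma(x)\equiv D[U(x)-U(x-1)]. \tag{5}
$$

We include the zero state as $x=-\infty$, with $\sigma(-\infty)=0$. Near $-\infty$ both $U$ and $\sigma$ are positive and increasing. Hence $x<y$ implies $u^x_n<u^y_n$ for all $n\ge y+C$. We call $x$ *monotone* if $u^x_n$ is nonincreasing for $n\ge0$.

For the kinetics (2), $P(z)=\sum_k p_kz^k$ is explicit. One has $p_1=1$ and, for $k\ge2$,

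$$
a\left[\frac{\sinh^2(k\kappa_0/2)}{\sinh^2(\kappa_0/2)}-1\right]p_k
=\sum_{i+j+l=k}p_ip_jp_l-(1+a)\sum_{i+j=k}p_ip_j. \tag{6}
$$

The bracket is at least $k^2-1$. The series is therefore majorized by the analytic solution of $Q=z+[(1+a)Q^2+Q^3]/(3a)$, and it converges on a disc independent of $D$. Equation (4) extends it to an entire function.

## III. Propagation failure

We first relate the shape of $\sigma$ to pinning in the bulk. Consider the orbit $u_n=U(x-n)$ for all integers $n$. Its decrements $w_n=u_{n-1}-u_n$ obey

$$
w_n=w_{n+1}-F(u_n)/D. \tag{7}
$$

Followed from $n=+\infty$ toward smaller $n$, the orbit rises with growing steps until it reaches or passes $a$. There are then three possibilities.

(i) An *overshoot* keeps rising and passes 1. By Eq. (7), both $u_n$ and $w_n$ then increase without bound.

(ii) An *undershoot* stops rising at a value in $(a,1)$. It falls strictly at that step or the next, so the undershoots are exactly the nonmonotonic orbits.

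(iii) A *kink* rises forever and tends to 1. It is a pinned front of the infinite chain.

The first two conditions are open in $(x,a)$, and the type depends only on $x$ modulo 1.

Call a localized supersolution a *barrier*. A barrier is nonnegative, because $R_n>0$ at a negative minimum. We have

$$
\text{an overshoot exists}\iff\sup\sigma=\infty\iff\text{every $S$ has a barrier}. \tag{8}
$$

The implications from left to right are immediate. Conversely, take a barrier for some $S>D$. The solution starting from zero stays below it and converges to a monotone $u^x$ with $u^x_0>1$. This orbit overshoots.

Call a nonzero localized subsolution $s$ for $S=0$, with $0\le s_n<1$, a *seed*. Then

$$
\text{an undershoot exists}\iff\sigma\text{ has a finite zero}\iff\text{a seed exists}. \tag{9}
$$

Indeed, an undershoot makes $\sigma$ negative somewhere, so $\sigma$ has a zero. At the first finite zero $x_w$ we have $u_0=u_1>u_2>\cdots$, and so $F(u_1)>0$. Thus $u^{x_w}$ is both an undershoot and a seed.

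It remains to start from a seed $s$. If all orbits undershoot there is nothing to prove. Otherwise choose $N$ with $s_n<\eta$ for $n\ge N$, and shift a monotonic orbit $u$ so that $u_N\ge\max s$. Then $u\ge s$, because a positive maximum of $s-u$ at $n>N$ would give $0\le R_n(s)-R_n(u)\le F(s_n)-F(u_n)<0$. Since $u$ is a supersolution for $S=0$, a nonzero steady state with $S=0$ lies between $s$ and $u$. This gives a zero of $\sigma$.

To vary $a$ we need an elementary estimate of Levinson type. Let

$$
y_{j+1}=(2\cosh\kappa+e_j)y_j-y_{j-1}+f_j\quad(1\le j<J),\qquad \sum_j|e_j|\le E. \tag{10}
$$

In the eigenbasis of the unperturbed recursion, the transfer matrices have norm at most $e^\kappa(1+C|e_j|)$. Hence, for $j\le J$,

$$
|y_j|\le Ce^{\kappa j}\bigl(|y_0|+|y_1|+\max|f|\bigr). \tag{11}
$$

Suppose also that $y_0=0<y_1$, $f_j\ge0$ and $2\cosh\kappa+e_j\ge2$. Then $y_j$ increases, and $r_j=y_j-e^{-\kappa}y_{j-1}$ lies between $(1-e^{-\kappa})y_j$ and $y_j$. We have both $r_{j+1}\ge e^\kappa r_j+e_jy_j$ and $r_{j+1}\ge(1-e^{-\kappa})r_j$. Together these give $r_{j+1}\ge r_je^{\kappa-C|e_j|}$, so that

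$$
y_j\ge c\,y_1e^{\kappa j}\qquad(1\le j\le J). \tag{12}
$$

The constants depend only on $\kappa$ and $E$.

Now let $v$ be a kink at $a=a_0$, let $\kappa=\kappa(a_0)$, and let $\delta>0$ be small. We claim the following.

**(K+)** *At $a=a_0+\delta$ every $S$ has a barrier with at most $\kappa^{-1}\ln(1/\delta)+C(S)$ cells of type 1.*

**(K−)** *At $a=a_0-\delta$ there is a seed with $s_n<\eta$ for $n\ge(2\kappa)^{-1}\ln(1/\delta)+C$.*

Shift $v$ so that $v_0>1-\eta$. Since $v$ lies on the unstable manifold of the saddle at 1, we have $1-v_{-j}\le Ce^{-\kappa j}$. For $a=a_0\pm\delta$ put

$$
\bar v_n=v_n\quad(n\ge0),\qquad \bar v_{-1}=v_{-1}\pm\frac{\delta}{2D}\,|\partial_aF(v_0;a_0)|,
$$

and continue $\bar v$ toward negative $n$ by solving $R_n=0$ for $n\le-1$. For $n\ge0$ we have $\pm R_n(\bar v)\le0$, because $\partial_aF<0$.

The differences $y_j=\pm(\bar v_{-j}-v_{-j})$ satisfy Eq. (10) with $0\le f_j\le C\delta$ and $e_j=O(\delta+y_j+e^{-\kappa j})$. Let $J$ be the first index with $y_J>\eta$. For $j<J$ the coefficient in Eq. (10) is at least $2+c$, so $y_{j+1}\ge(1+c)y_j$. It follows that $J=O(\ln(1/\delta))$ and that $\sum_{j<J}|e_j|$ is bounded independently of $\delta$. Equations (11) and (12) now give

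$$
c\,\delta e^{\kappa j}\le y_j-y_{j-1}\le y_j\le C\delta e^{\kappa j}\quad(1\le j\le J),\qquad J=\kappa^{-1}\ln(1/\delta)+O(1).
$$

For the upper sign, $\bar v_{-J}>1$ and the decrement there is at least $c$. By Eq. (7) the decrement exceeds $S/D$ after $C(S)$ further steps. Placing the fictitious cell there proves (K+). For the lower sign,

$$
\bar v_{-j}-\bar v_{-j+1}\le Ce^{-\kappa j}-c\,\delta e^{\kappa j},
$$

which is negative for some $j=(2\kappa)^{-1}\ln(1/\delta)+O(1)$. Placing the fictitious cell there proves (K−).

We can now identify the pinning interval. Take an overshoot at $a_0$, keep it up to its first value above 1, and continue it with the recursion for any $a>a_0$. This gives barriers for all $S$. By Eq. (8) and openness, overshoots therefore exist exactly for $a$ in an interval $(a_-,1)$. A seed remains a seed when $a$ is lowered, so undershoots exist exactly in an interval $(0,a_+)$.

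By (K±), a kink can exist only if $a_-\le a\le a_+$. This also forces $a_-\le a_+$, since every orbit would be a kink for $a_+<a<a_-$. Conversely, suppose that there is no kink at $a$. By connectedness all orbits have the same type, and by compactness this persists for nearby parameters. Thus $a>a_+$ or $a<a_-$. We have shown that

$$
\begin{aligned}
\text{a pinned front exists}&\iff a_-\le a\le a_+,\\
\sup\sigma=\infty&\iff a>a_-,\\
\sigma\text{ has a finite zero}&\iff a<a_+.
\end{aligned} \tag{13}
$$

For specially constructed kinetics the pinning interval is a point [6]. For the Nagumo function, $0<a_-<a_+=1-a_-<1$ at every $D$. The equality follows from the symmetry $u\to1-u$. If $a_-=a_+$, all orbits at $a=1/2$ would be kinks and would form a saddle connection. Ushiki's theorem [10] forbids saddle connections for analytic diffeomorphisms of the plane that extend to automorphisms of $\mathbb C^2$, as our map does. Finally, Eq. (7) bounds all decrements of a kink by $a+a^2/(4D)$. For small $a$, some cell would then lie near $1/2$ with $F(u_n)$ near zero, which is impossible. Hence $a_->0$.

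We also need a bound on the width of a front. For each $\xi\in[0,1]$ and each $a$ there is an integer $k$ such that $U(\xi+k)>1-\eta$ or $U(\xi+k)<U(\xi+k-1)$. Both conditions are open. Compactness gives a constant $K$, locally uniform in $a$, such that

$$
x\text{ monotone},\quad 0\le n\le x-K\quad\Longrightarrow\quad u^x_n>1-\eta. \tag{14}
$$

A monotone state with large $x$ therefore has $x+O(1)$ cells of type 1. If $a<a_-$, the second alternative holds for every $\xi$, and the monotone $x$ are bounded above.

## IV. Induction with hysteresis

Let the signal take the values $S_0=0,S_1,S_2,\dots$, each being held until the chain has relaxed. Our central result is the following selection rule.

*After step $j$ the chain is in the state $u^{x_j}$, where $x_0=-\infty$ and*

$$
x_j=\begin{cases}\min\{x>x_{j-1}:\sigma(x)=S_j\},& S_j>S_{j-1},\\[2pt]
\max\{x<x_{j-1}:\sigma(x)=S_j\},& S_j<S_{j-1}.\end{cases} \tag{15}
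$$

*If the first set is empty, every cell converges to a value at least 1.*

The chain thus has the hysteresis of the single equation $\dot x=S-\sigma(x)$. This is not automatic, because the profiles $u^x$ generally cross one another. We must show that the pairs selected by Eq. (15) do not cross. Reading the order of equilibria from a shooting curve is an idea familiar from autonomous parabolic equations on an interval [11].

Suppose that $u^x\le u^y$ for $n\ge1$, with $x\ne y$. Contact at a cell $n\ge2$ would force contact at both neighbours, and hence everywhere. Contact is therefore possible only at $n=1$. Since $S=D(u_1-u_2)-F(u_1)$, we obtain

$$
u^x\le u^y\text{ with contact}\quad\Longrightarrow\quad\sigma(x)>\sigma(y). \tag{16}
$$

Write $u<v$ for strict inequality at all $n\ge1$. If $u^x<u^y$, then

$$
\begin{aligned}
\sigma<\sigma(y)\text{ on }[x,y)&\;\Longrightarrow\;u^\xi<u^y\text{ for all }\xi\in[x,y),\\
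\sigma>\sigma(x)\text{ on }(x,y]&\;\Longrightarrow\;u^\xi>u^x\text{ for all }\xi\in(x,y].
\end{aligned} \tag{17}
$$

For the first line, move $\xi$ upward from $x$. The tails stay strictly ordered, so a first failure would be a contact at a finite cell. This contradicts Eq. (16). For the second line, move $\xi$ downward from $y$.

Call the point given by Eq. (15) the *target*. Call $x$ *regular* if $u^y>u^x$ for every upward target $y$ from $x$, and $u^y<u^x$ for every downward one. The point $-\infty$ is regular, since its targets are barriers and Eq. (16) excludes contact.

Suppose that the chain is at a regular $x$, and raise the signal to a value $S$ with target $y$. The solution increases from the subsolution $u^x$ and stays below $u^y$. Its limit is a state $u^\xi$ with $x\le\xi\le y$ and $\sigma(\xi)=S$. Hence $\xi=y$, as Eq. (15) asserts.

To continue the induction we check that $y$ is regular. Let $y'$ be the target from $y$ for a signal $S'$.

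- If $S'>S$, then $y'$ is also the target from $x$, so $u^{y'}>u^x$. Being a supersolution for $S$, the profile $u^{y'}$ bounds the relaxation just described. Thus $u^{y'}\ge u^y$, and Eq. (16) makes this strict.
- If $S'<S$ and $y'\ge x$, the first line of Eq. (17) gives $u^{y'}<u^y$.
- If $S'<S$ and $y'<x$, then $S'<\sigma(x)$ and $y'$ is the target from $x$. Thus $u^{y'}<u^x<u^y$.

A downward step is treated by reversing all inequalities and using the second line of Eq. (17).

If an upward target is missing, the solution increases to a nonincreasing steady state whose limit as $n\to\infty$ is $0$, $a$ or $1$. The limit 0 would supply a target. If the limit were $a$, the decrements would eventually be nondecreasing in $n$ by Eq. (7). They tend to zero, so they would vanish, forcing $u\equiv a$ and $S=0$. The limit is therefore 1, and the rule is proved.

Complete relaxation is an idealization, but the rule survives at finite rates. Consider a family of signals with times $0=t_0<t_1<\dots<t_k$, in a limit where all $t_j-t_{j-1}\to\infty$. Suppose that on leg $j$ the signal stays within $o(1)$ of the interval between $S_{j-1}$ and $S_j$. Suppose also that $S(t_j-t)\to S_j$ uniformly for bounded $t\ge0$. Long pulses and adiabatic ramps are both of this kind.

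*If all targets exist and $\sigma'(x_j)\ne0$ at the finite ones, then each $u^{x_j}$ is exponentially stable, and $u(t_j)\to u^{x_j}$ uniformly in $n$.*

By Sard's theorem the condition on $\sigma'$ holds for almost all signal levels. To prove the statement, let $x$ be one of the finite targets, so that $\sigma'(x)>0$. Let $L$ be the linearization of Eq. (1) at $u^x$. Regularity gives $\psi=\partial_xu^x\ge0$, and differentiation gives $(L\psi)_n=-\sigma'(x)\delta_{n1}$. This equation excludes zeros of $\psi$, so $\psi>0$.

The operator $L$ is self-adjoint on $\ell^2$, and its essential spectrum lies in $(-\infty,F'(0)]$. If the top of its spectrum were $\mu\ge0$, it would be an eigenvalue with a positive eigenvector $\phi$. But then $\mu\langle\phi,\psi\rangle=-\sigma'(x)\phi_1<0$, a contradiction. So $L$ is invertible, and $Lh=-1$ has a solution with $h-1/|F'(0)|\in\ell^2$.

This solution is positive. Otherwise some $h+\lambda\psi$ with $\lambda\ge0$ would be nonnegative with a zero, and at that zero $L(h+\lambda\psi)\ge0$, which is false. Thus $h$ lies between two positive constants. For $x=-\infty$ we take $h=1/|F'(0)|$.

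For small $\rho>0$ it follows that $u^x+\rho h$ is a supersolution whenever $S\le\sigma(x)+\rho/2$, and $u^x-\rho h$ is a subsolution whenever $S\ge\sigma(x)-\rho/2$. At $S=\sigma(x)$, the functions $u^x\pm\rho e^{-\nu t}h$ with $\nu=1/(2\sup h)$ are time-dependent super- and subsolutions. This proves stability.

Now consider an upward leg from $x$ to $y$ that starts within $o(1)$ of $u^x$. Throughout the leg,

$$
u^x-\rho h^x\le u(t)\le u^y+\rho h^y.
$$

The solution with constant signal $S_j$ and initial value $u^x-\rho h^x$ increases and stays between $u^x-\rho e^{-\nu t}h^x$ and $u^y$. It therefore converges uniformly to $u^y$, and it exceeds $u^y-\rho$ after a fixed time $T$. Comparison and continuous dependence over the last $T$ units of the leg give $u(t_j)\ge u^y-2\rho$. Downward legs are symmetric. Since $\rho$ is arbitrary, induction on $j$ completes the proof.

For a signal rising from zero, the state is $u^{x(S)}$, where $x(S)$ is the first root of $\sigma=S$. This root is monotone, because the dynamics preserves nonincreasing profiles. Let $x_a$ be the first root of $U=a$. If $x(S)<x_a+M$, cell $M$ has type 0. If $x(S)\ge x_a+M$, Eq. (17) gives $u^{x(S)}_M\ge u^{x_a+M}_M=a$. The threshold of cell $M$ is therefore exactly

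$$
S^{(M)}=\hat\sigma(x_a+M),\qquad \hat\sigma(x)\equiv\max_{\xi\le x}\sigma(\xi). \tag{18}
$$

Combining Eqs. (13) and (15), we obtain the phase diagram for every admissible $F$ and every $D$.

**(i)** *If $a\ge a_+$ and $a>a_-$, differentiation is reversible. Every bounded signal switches finitely many cells, and $u\to0$ uniformly after the signal is removed.*

**(ii)** *If $a_-<a<a_+$, the chain has a memory. Every bounded signal switches finitely many cells. The relaxed cycle $0\to S_{\max}\to0$ leaves cells of type 1 if and only if*

$$
S_{\max}>S_w\equiv\hat\sigma(x_w). \tag{19}
$$

*A signal that never exceeds $S_w$ leaves no trace after its removal, whatever its time course.*

**(iii)** *If $a\le a_-$, then $S_c=\sup\sigma$ is finite. A signal with supremum below $S_c$ switches finitely many cells, and a constant signal above $S_c$ switches all of them. If $a<a_-$, the latter signal can be removed after a finite time, and the differentiated domain still grows at least linearly in time.*

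The assertions about arbitrary time courses follow by comparison with $u^{x(\sup S)}$. Equation (19) is the condition $x(S_{\max})>x_w$. The final state is then nonzero and nonincreasing with $S=0$, so $F(u_1)=D(u_1-u_2)>0$ and $u_1>a$.

Only the last assertion in (iii) needs a further argument. Choose $a'\in(a,a_+)$, let $v$ be the state $u^{x_w}$ at $a'$, and put $s_n=\max(v_n-\epsilon,0)$. Where $s_n=0$ we have $R_n(s)\ge0$. Elsewhere $R_n(s)\ge F(v_n-\epsilon;a)-F(v_n;a')$. This is positive if $v_n\le\eta$, and for small $\epsilon$ it is also positive at the finitely many remaining cells. So $s$ is a seed with finite support and $s_1>a$. It remains a seed when any number of copies of $s_1$ are inserted at the surface.

For $a<a_-$ the monotone $x$ are bounded above. If the inserted plateau is long enough, no monotone $u^x$ lies above $s$. The solution starting from $s$ with $S=0$ must then increase to $u\equiv1$. A signal above $S_c$ lifts the chain over $s$ in finite time. Finally, even reflection turns the problem with $S=0$ into the infinite chain. There the solution starting from $s$ exceeds $s$ and both of its unit translates after some time $T$. By iteration, it advances by at least $k$ cells in time $kT$.

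## V. Thresholds and jumps of the avalanche

We begin with strong signals, for $a>a_-$. Suppose that $F(u)\sim-bu^p$ as $u\to\infty$, with $p\ge1$. Let $x$ be monotone with $\sigma(x)\to\infty$. Then $u_0\to\infty$, and every fixed $u_n$ diverges too, because $u_{n-1}\le2u_n-F(u_n)/D$.

If $p>1$, then $\sigma(x)=D(u_1-u_2)-F(u_1)\sim bu_1^p$. Hence $u_0\sim\sigma(x)/D$, and

$$
\sigma(x+1)=\sigma(x)-F(u_0)\sim\Phi(\sigma(x)),\qquad \Phi(S)=b\,(S/D)^p.
$$

If $p=1$, the ratios $q_n=u_{n-1}/u_n\ge1$ satisfy $q_n=2+b/D-1/q_{n+1}+o(1)$ for each fixed $n$. The iterates of the limiting map converge uniformly on $[1,\infty)$ to $e^{\kappa_\infty}$, where $2D(\cosh\kappa_\infty-1)=b$. Thus $\sigma(x+1)\sim\Phi(\sigma(x))$ holds with $\Phi(S)=e^{\kappa_\infty}S$.

The first point at which $\sigma$ attains $\hat\sigma(y)$ is monotone. This gives $\hat\sigma(y+1)\ge[1+o(1)]\Phi(\hat\sigma(y))$. If $x$ is the first point at which $\sigma$ attains $\hat\sigma(y+1)$, then $x-1$ is monotone and $-F(u_2^x)\le\sigma(x-1)\le\hat\sigma(y)$. This gives the opposite inequality. Therefore

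$$
\hat\sigma(y+1)\sim\Phi(\hat\sigma(y))\qquad(y\to\infty). \tag{20}
$$

For $p=1$ the ratio of successive thresholds tends to $e^{\kappa_\infty}$, as in the piecewise linear model. For $p>1$, the numbers $\ell_M=\ln[(b/D^p)^{1/(p-1)}S^{(M)}]$ diverge and obey $\ell_{M+1}=p\,\ell_M+o(1)$. Hence $\ell_M=Gp^M+o(1)$ with $G>0$. *For Nagumo kinetics,*

$$
S^{(M)}=D^{3/2}\exp(G\,3^M)\,[1+o(1)],\qquad M(S)=\frac{\ln\ln S}{\ln3}+O(1), \tag{21}
$$

*where $M(S)$ is the number of differentiated cells on the rising branch.* The constant $G$ is analogous to the escape rate of a Hénon map [12].

We next turn to the borders of the memory phase. Assume $0<a_-<a_+<1$ and put $\kappa_\pm=\kappa(a_\pm)$.

*Fix $S>S_c(a_-)$. As $a\downarrow a_-$,*

$$
M(S)=\frac1{\kappa_-}\ln\frac1{a-a_-}+O(1), \tag{22}
$$

*and all but $O(1)$ of these cells switch in a single jump. As $a\uparrow a_+$, the smallest permanent domain that a cycle can write has size*

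$$
M_w=\frac1{2\kappa_+}\ln\frac1{a_+-a}+O(1). \tag{23}
$$

We first note that $M_w=x_w+O(1)$. Since $\sigma>0$ at $a_+$, both $x_w$ and $S_w$ diverge as $a\uparrow a_+$. Once $S_w>D$, Eq. (7) applied at $x(S_w)$ gives $\hat\sigma(x_w+1)>S_w$. A cycle just above the threshold (19) thus ends in $[x_w,x_w+1]$.

The upper bound in Eq. (22) is (K+). For Eq. (23), choose an overshoot at $a_+$ and a point $\xi$ on it with $U(\xi)>1$. Both properties persist for nearby $a$. By the argument following Eq. (9), the seed of (K−) lies below $u^{\xi+N}$ with $N=(2\kappa_+)^{-1}\ln[1/(a_+-a)]+O(1)$. Hence $x_w\le\xi+N$.

For the lower bounds, let $a_0$ be the relevant edge, $\kappa=\kappa(a_0)$ and $\delta=|a-a_0|$. Let $u=u^x$ be a monotone state at $a$, with large $x$ and bounded signal. Then $u_0$ is bounded, since $-F(u_1)\le\sigma(x)$. Put $m=\lfloor x-K\rfloor$. By Eq. (14), $|u_n-1|\le C|F(u_n)|$ for $0\le n\le m$. In this range $F(u_n)$ changes sign at most once, so Eq. (7) telescopes to

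$$
\sum_{n=0}^m|u_n-1|\le C. \tag{24}
$$

Compare $u$ with the orbit $\tilde u_n=U(x-n;a_0)$. Their difference is $O(\delta)$ at $n=m$ and $n=m+1$. Read toward smaller $n$, it obeys Eq. (10) with $f=O(\delta)$ and $e=O(\delta+|u_n-1|+|u_n-\tilde u_n|)$. If $\delta e^{\kappa x}$ is sufficiently small, Eq. (11) gives

$$
|u_n-\tilde u_n|\le C\delta e^{\kappa(x-n)}\qquad(-1\le n\le m). \tag{25}
$$

This follows by induction on decreasing $n$. As long as Eq. (25) holds, the terms of $\sum|e|$ not controlled by Eq. (24) total $O(\delta e^{\kappa x})\le1$, so one constant serves at every step.

At the lower edge, suppose that $S_*\le\sigma(x)\le S$, where $S_*=S_c(a_-)/2$. Equation (24) and monotonicity give $u_1\ge1-C/m$. Hence $u_0\ge1+S_*/(2D)$ once $x$ exceeds a constant $K'$. If $\delta e^{\kappa x}$ were small, Eq. (25) would give $\tilde u_0>\max(1,\tilde u_1)$. Then $\sigma$ would be unbounded at $a_-$ by Eq. (7), contrary to Eq. (13). For signals in $[S_*,S]$, the rising branch therefore avoids the gap

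$$
K'<x<\kappa^{-1}\ln(1/\delta)-C.
$$

Enlarge $K'$ so that $\hat\sigma(K')>S_*$ at $a_-$. For small $\delta$, continuity in $a$ gives $x(S_*)\le K'<x(S)$. The branch must cross the whole gap in one jump, which proves Eq. (22).

At the upper edge take $x=x_w$, so that $u_0=u_1<1$, and suppose that $\delta e^{2\kappa x}$ is small. The sequence $1-u_n$, read toward larger $n$, obeys Eq. (10) with $f=0$. It exceeds $1-a$ after $x+O(1)$ steps, and $\sum|e|$ is bounded over these steps by Eq. (24). Equation (11) then gives $1-u_0\ge ce^{-\kappa x}$. Hence

$$
u_0-u_{-1}=F(u_0)/D\ge ce^{-\kappa x}.
$$

By Eq. (25), $\tilde u_{-1}<\tilde u_0$. This is an undershoot at $a_+$, where none exists. So $\delta e^{2\kappa x}\ge c$, which proves Eq. (23).

For Nagumo kinetics the estimates leading to Eq. (20) are uniform near $a_+$, so $c\,3^y\le\ln\hat\sigma(y)\le C\,3^y$ for large $y$. The signal needed to write a memory therefore has an essential singularity:

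$$
c\,(a_+-a)^{-\theta}\le\ln S_w\le C\,(a_+-a)^{-\theta},\qquad \theta=\frac{\ln3}{2\kappa_+}. \tag{26}
$$

Lastly we count the jumps, that is, the discontinuities of $x(S)$ for $a>a_-$. If there are only finitely many, $\sigma$ is strictly increasing for large $x$.

*If $a_-<a_+$, there are infinitely many jumps for $a_-<a<a_++\epsilon$, with some $\epsilon>0$.*

For $a\le a_+$, choose an overshoot $x$ and a kink $x'>x$. Then $\sigma(x+k)\to\infty$ and $\sigma(x'+k)\to0$, so $\sigma$ is not eventually increasing. Now put $d_k=U(x+k)-U(x'+k)$ at $a=a_+$, and fix $k$ such that $d_k>d_{k-1}>0$ and $U(x'+k)>1-\eta$. These inequalities persist for slightly larger $a$, where all orbits are monotonic. Both orbits then stay in the region $F'<0$, and Eq. (4) propagates $d_k>d_{k-1}>0$ to all larger $k$. Thus $\sigma(x+k)>\sigma(x'+k)$ for all large $k$, as required.

*There are also infinitely many jumps whenever $a>a_-$ and $\max_{[0,1]}F'>2D$.*

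For Eq. (2) the latter condition reads $D<(1-a+a^2)/6$. Let $I\subset(0,1)$ be an interval on which $F'>2D$. On the rising branch, $2Du_n-F(u_n)=D(u_{n-1}+u_{n+1})$ is nondecreasing in $S$ for $n\ge2$. Since $2Du-F(u)$ decreases on $I$, the concentration $u_n$ takes at most one value in $I$ on its way from 0 to infinity. Every such cell thus makes a jump of size at least $|I|/2$. The states are localized, so only finitely many cells can do this at the same signal.

*For Nagumo kinetics with fixed $a>1/2$ and all sufficiently large $D$, the function $\sigma$ is positive and has exactly two critical points. A large cycle then contains exactly one upward and one downward jump.*

Put $\tau=D^{-1/2}$ and $V_\tau(s)=U(s/\tau)$. As $\tau\to0$, we have $\kappa_0/\tau\to\sqrt a$, and the bracket in Eq. (6) tends to $k^2-1$. The uniform majorant gives a fixed $s_0$ with two properties. First, $U''>0$, and hence $\sigma'>0$, for $x\le s_0/\tau$. Second, in a complex neighbourhood of $s_0$, $V_\tau$ converges to a solution of $V''+F(V)=0$ with $V(-\infty)=0$. This solution satisfies

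$$
V'=\sqrt{2W(V)},\qquad W(u)=-\int_0^uF(v)\,dv.
$$

For $a>1/2$ we have $W>0$ on $(0,\infty)$, so $V$ increases and reaches 2 at some $s_1$.

Equation (4) is the Störmer discretization of this differential equation, with step $\tau$. The standard convergence theorem for one-step methods applies along each horizontal line in a thin complex neighbourhood of $[s_0,s_1]$. It gives, uniformly there,

$$
V_\tau(s)\to V(s),\qquad \tau\,\sigma(s/\tau)=\frac{V_\tau(s)-V_\tau(s-\tau)}{\tau}\to V'(s).
$$

By Cauchy's formula the derivatives converge as well. The function $V''=-F(V)$ has exactly two zeros, at $V=a$ and $V=1$, and both are simple. For large $D$ and $x\le s_1/\tau$, it follows that $\sigma>0$ and that $\sigma'$ has exactly two zeros. On the last unit interval of this range,

$$
U(x)>U(x-1)>1,\qquad U'(x)>U'(x-1)>0.
$$

Since $F$ and $F'$ are negative above 1, Eq. (4) and its derivative carry these inequalities from $x$ to $x+1$. Thus $\sigma$ and $\sigma'$ remain positive from there on, and the claim follows from Eq. (15).

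## VI. Summary and discussion

We have solved the quasistatic induction problem for a chain of cells with general smooth bistable kinetics. The response to every signal history follows from the single function $\sigma$ through Eq. (15), and for the Nagumo function $\sigma$ is given by an everywhere convergent series. Order-preserving systems are known to have return-point memory [13]. The present rule also identifies the states that are visited, including all minor loops.

The three scenarios of Ref. [2] are universal, and the bulk pinning interval separates them exactly. Near its edges, the main jump and the smallest permanent domain obey Eqs. (22) and (23). The factor of two between these laws has a simple meaning. A signal acts on a front at depth $M$ with strength $e^{-\kappa M}$, whereas a passive surface acts through the mirror image of the front, with strength $e^{-2\kappa M}$.

Two features of the piecewise linear model do not carry over. First, its depth grows like $\ln S$, while cubic degradation gives $\ln\ln S$. In the cubic continuum model with $a>1/2$ the depth is even bounded, by $\sqrt D\int_a^\infty du/\sqrt{2W(u)}$. Second, an infinite sequence of bifurcations need not occur. At fixed $a>1/2$, the Nagumo chain has infinitely many jumps at weak coupling and only one hysteresis loop at strong coupling. That loop is already present in the continuum, where $S=\sqrt{2DW(u)}$ is a nonmonotonic function of the surface concentration.

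We have not located the border between finite and infinite avalanches. The selection rule also depends on Eq. (16), which uses one morphogen, nearest-neighbour coupling and a signal confined to the first cell. Its extension to other signalling geometries remains open.

## References

[1] S. F. Gilbert, *Developmental Biology* (Sinauer, Sunderland).

[2] G. Fáth and Z. Domański, Phys. Rev. E **60**, 4604 (1999); arXiv:nlin/0309046.

[3] J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987).

[4] B. Zinner, J. Differential Equations **96**, 1 (1992); J. Mallet-Paret, J. Dynam. Differential Equations **11**, 49 (1999).

[5] G. Fáth, Physica D **116**, 176 (1998).

[6] A. Carpio and L. L. Bonilla, SIAM J. Appl. Math. **63**, 1056 (2003).

[7] F.-J. Elmer, Phys. Rev. E **50**, 4470 (1994). This work treats a finite, piecewise harmonic Frenkel–Kontorova chain driven at one end, and labels its steady states by the position of the other end.

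[8] R. Pandit and M. Wortis, Phys. Rev. B **25**, 3226 (1982).

[9] X. Cabré, E. Fontich and R. de la Llave, Indiana Univ. Math. J. **52**, 283 and 329 (2003). The analytic construction goes back to Poincaré.

[10] S. Ushiki, C. R. Acad. Sci. Paris Sér. A **291**, 447 (1980).

[11] G. Fusco and C. Rocha, J. Differential Equations **91**, 111 (1991).

[12] J. H. Hubbard and R. W. Oberste-Vorth, Publ. Math. IHÉS **79**, 5 (1994).

[13] J. P. Sethna *et al.*, Phys. Rev. Lett. **70**, 3347 (1993), building on the no-passing rule of A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).
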